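\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\N}{\mathcal N}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\CUB}{\mathrm{CUB}_\omega}

\title{Potential branches and coanalytic uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $\Pi^1_1$ subsets of the generalized Baire space, for an
uncountable cardinal $\kappa=\kappa^{<\kappa}$. A tree without
$\kappa$-branches is ranked by the first level, in a decreasing
hierarchy of forcing notions, at which it has no potential branch.

We use this rank to force the $\Pi^1_1$ uniformization and
prewellordering properties at any such $\kappa$, over any ground model,
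without collapsing cardinals or adding bounded subsets of $\kappa$. In
particular $\Pi^1_1$ reduction is consistent. This settles two problems
raised by Hoffelner, who forced the weaker $\Sigma^1_1$ separation
property for $\kappa=\omega_1$.
\end{abstract}

\section*{Introduction}

A set $F$ is said to \emph{uniformize} a subset $A$ of a product space
if $F\subseteq A$ and every non-empty vertical section of $A$ contains
exactly one point of $F$. Kond\^o proved that every $\Pi^1_1$ subset of
the plane is uniformized by a $\Pi^1_1$ set. This implies the classical
reduction and separation theorems. The proof rests on the ordinal rank
of a tree without infinite branches (see \cite{Ke}).

Now let $\kappa=\kappa^{<\kappa}$ be uncountable, and let $\N$ be the
space of functions $\kappa\to\kappa$ with the topology generated by
initial segments. A set is $\Sigma^1_1$ if it is the projection of a
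closed set, $\Pi^1_1$ if its complement is $\Sigma^1_1$, and
$\Delta^1_1$ if it is both. Trees without $\kappa$-branches need not be
well-founded, and the classical proofs break down. Mekler and
V\"a\"an\"anen \cite{MV} used the trees themselves in place of ordinals
and defined the Borel$^*$ sets by games played on them. They obtained
the following for $\kappa=\omega_1$; the general case is in \cite{FHK}.

\begin{theorem}
Any two disjoint $\Sigma^1_1$ subsets of $\N$ are separated by a
Borel$^*$ set.
\end{theorem}

Shelah and V\"a\"an\"anen \cite{SV} showed that Borel sets do not
suffice here. In $L$ even $\Delta^1_1$ sets do not suffice: choosing
least witnesses gives $\Sigma^1_1$ the reduction property, and a class
with a universal set cannot have both reduction and separation. In the
other direction Hoffelner \cite{Ho26} recently proved:

\begin{theorem}
For $\kappa=\omega_1$ it is consistent that any two disjoint
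$\Sigma^1_1$ subsets of $\N$ are separated by a $\Delta^1_1$ set.
\end{theorem}

He asks whether his construction can be strengthened from separation to
reduction, and whether it can be lifted to larger $\kappa$
\cite[Questions 1 and 3]{Ho26}. We obtain both consistency results, as
consequences of the consistency of Kond\^o's theorem for $\N$. The proof
does not depend on \cite{Ho26}.

Our approach has a parallel in the work of Hellsten, Hyttinen and Shelah
\cite{HHS} on potential isomorphism. They replace a pair of structures
by a tree, and ask whether some forcing notion from a prescribed class,
adding no bounded subsets of $\kappa$, gives the tree a $\kappa$-branch.
We let such a class shrink through a transfinite sequence, and use the level
at which such potential branches disappear as a substitute for the
classical rank. The choice of a point from each section resembles the
two-step pattern of their construction of semi-proper trees. A first
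attempt either succeeds, or its failure supplies what is needed for a
second one.

Fix an injection $\pi:\kappa^{<\kappa}\times\kappa^{<\kappa}\to\kappa$,
where $\kappa^{<\kappa}$ is now the set of sequences. For $x,y\in\N$ let
\[
T(x,y)=\{w\in\kappa^{<\kappa}: x(\pi(y\rest\xi,w\rest\xi))\neq0
\text{ for all }\xi\le\dom w\},
\]
and let $U$ be the $\Pi^1_1$ set of pairs $(x,y)$ such that $T(x,y)$ has
no $\kappa$-branch. The following standard observation reduces our
problem to these trees.

\begin{theorem}\label{impl}
Each of the following statements implies the next.
\begin{itemize}
\item[\rm(i)] $U$ is uniformized by a $\Pi^1_1$ set.
\item[\rm(ii)] Every $\Pi^1_1$ subset of $\N\times\N$ is uniformized by
a $\Pi^1_1$ set.
\item[\rm(iii)] For any $\Pi^1_1$ sets $A_\xi$, $\xi<\kappa$, there are
pairwise disjoint $\Pi^1_1$ sets $B_\xi\subseteq A_\xi$ with the same
union.
\item[\rm(iv)] Any two disjoint $\Sigma^1_1$ sets are separated by a
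$\Delta^1_1$ set.
\end{itemize}
\end{theorem}

\begin{proof}
(i) implies (ii). Let the complement of $A\subseteq\N^2$ be the
projection of a closed set $C\subseteq\N^3$. For $a\in\N$ let
$f(a)(\pi(s,w))=1$ if $s$ and $w$ have the same length $\xi$ and
$(a\rest\xi,s,w)$ extends to an element of $C$, and let all other values
of $f(a)$ be $0$. Then $f$ is continuous, and $(a,y)\in A$ if and only
if $(f(a),y)\in U$. If $F$ uniformizes $U$, then
$\{(a,y):(f(a),y)\in F\}$ uniformizes $A$.

(ii) implies (iii). Let $\bar\xi$ be the constant function with value
$\xi$. Uniformize $\{(x,\bar\xi):\xi<\kappa,\ x\in A_\xi\}$ by $F$, and
let $B_\xi=\{x:(x,\bar\xi)\in F\}$.

(iii) implies (iv). Apply (iii) to the complements of the two sets. The
result is a partition of the space into two $\Pi^1_1$ sets.
\end{proof}

A \emph{$\Pi^1_1$ norm} on a set $A$ is an ordinal-valued function $\rho$
on $A$ such that, with $\rho(a)=\infty$ for $a\notin A$, the relations
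``$a\in A$ and $\rho(a)\le\rho(b)$'' and ``$\rho(a)<\rho(b)$'' are
$\Pi^1_1$. Let $\CUB$ be the set of $\eta\in\N$ such that
$\{\delta:\eta(\delta)>0\}$ contains an unbounded set closed under limits
of cofinality $\omega$. Our results are collected in the next theorem.

\begin{theorem}\label{main}
Let $\kappa=\kappa^{<\kappa}$ be uncountable, and let $\theta$ be a
regular cardinal with $\theta^\kappa=\theta$. There is a $\kappa^+$-cc
forcing notion with a ${<}\kappa$-closed dense subset that forces the
following.
\begin{itemize}
\item[(a)] $2^\kappa=\theta$.
\item[(b)] Every $\Pi^1_1$ subset of $\N\times\N$ is uniformized by a
$\Pi^1_1$ set. Hence $\Pi^1_1$ reduction and $\Sigma^1_1$ separation
hold.
\item[(c)] Every $\Pi^1_1$ subset of $\N$ has a $\Pi^1_1$ norm.
\item[(d)] Every $\Sigma^1_1$ subset of $\N$ is a continuous preimage of
$\CUB$.
\end{itemize}
\end{theorem}

Since clause (b) fails in $L$, it is independent of ZFC. The set $\CUB$
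is Borel$^*$, and
$\text{Borel}^*\subseteq\Sigma^1_1\neq\Delta^1_1$ (see \cite{HK}). Thus
(d) gives $\text{Borel}^*=\Sigma^1_1$, and it follows that separation
does not imply $\text{Borel}^*=\Delta^1_1$.

Section~\ref{coding} describes the forcing notions, Section~\ref{ranks}
defines the rank, and Theorem~\ref{main} is proved in
Section~\ref{final}. Two ingredients are adapted from earlier
work. The use of flat conditions in Section~\ref{coding} follows the
canary tree constructions of \cite{MS,HR}. The idea of thinning out a
class of coding forcings while keeping it closed under products is taken
from Hoffelner's work on reduction and uniformization for projective
sets of reals \cite{Ho23,HoU}.

\section{Preliminaries and notation}

The cardinals $\kappa$ and $\theta$ are as in Theorem~\ref{main}, so
$\theta>\kappa$. Elements of $\N$ are called \emph{points}. We identify
a pair of points with a point by interleaving, and write $T(a)$ for
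$T(x,y)$ when $a=(x,y)$. For $k<\omega$, the point $k\cat z$ consists of
$k$ followed by $z$. A \emph{branch} always has length $\kappa$. The set
of ordinals below $\kappa$ of cofinality $\omega$ is denoted
$S^\kappa_\omega$.

All the generic extensions that we consider have the same sequences of
ordinals of length less than $\kappa$. So the tree $T(a)$ is the same in
each of them that contains $a$, and a branch through it remains one in
larger models.

A condition $q$ is stronger than $p$ if $q\le p$. We use the standard
fact that $W[G_0]\cap W[G_1]=W$ when $G_0$ and $G_1$ are mutually generic
over $W$. Dots on names are dropped when we argue in an extension. Names
for points are taken to be nice names. The names that make up the states
defined below are taken from $H_\chi$, for a fixed regular $\chi$ so
large that this is no restriction.

\section{A coding forcing}\label{coding}

We add a Cohen generic function $g:\kappa^{<\kappa}\to2$, and code a
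point $z$ by shooting a club through
\[
S(z)=\{\delta<\kappa:g(z\rest\delta)=1\}.
\]
A \emph{template} consists of a set $I\subseteq\theta$ and, for each
$i\in I$, a set $m_i\subseteq I$ and a name $\dot z_i$. The relation
$j\in m_i$ must be a well-founded strict partial order on $I$. A set
$J\subseteq I$ is \emph{closed} if $m_i\subseteq J$ for all $i\in J$; in
particular each $m_i$ is closed. We require $\dot z_i$ to be a
$P_{m_i}$-name for a point, where the forcing notions $P_J$ are defined
recursively as follows. For closed $J$, a condition in $P_J$ is a pair
$p=(g^p,c^p)$ such that
\begin{itemize}
\item[(1)] $g^p$ is a partial function from $\kappa^{<\kappa}$ to $2$ of
size less than $\kappa$,
\item[(2)] $c^p$ maps a subset of $J$ of size less than $\kappa$ to
closed bounded subsets of $\kappa$, possibly empty,
\item[(3)] for $i\in\dom c^p$, the pair $p\rest m_i$ is a condition in
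$P_{m_i}$ that forces $c^p(i)\subseteq S(\dot z_i)$.
\end{itemize}
Here $p\rest K=(g^p,c^p\rest K)$, and $g$ is the union of the functions
$g^p$ in the generic filter. We let $q\le p$ if $g^q\supseteq g^p$,
$\dom c^q\supseteq\dom c^p$, and $c^q(i)$ end-extends $c^p(i)$ for all
$i\in\dom c^p$. Whenever we verify (3), we do so by induction along the
partial order on $I$, so we may assume that the restriction to $m_i$ is
a condition. For a $P_I$-generic filter $G$ let $G_J=G\cap P_J$.

\begin{lemma}\label{proj}
Let $J$ and $K$ be closed.
\begin{itemize}
\item[(a)] If $J\subseteq K$, then $P_J$ is a complete suborder of $P_K$
and $p\mapsto p\rest J$ is a projection.
\item[(b)] $V[G_J]\cap V[G_K]=V[G_{J\cap K}]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J\subseteq K$, $p\in P_K$, $q\in P_J$ and $q\le p\rest J$. Put
$r=(g^q,c^q\cup c^p\rest(K\setminus J))$. For $i\in J$ we have
$r\rest m_i=q\rest m_i$, and for $i\in K\setminus J$ we have
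$r\rest m_i\le p\rest m_i$. So $r$ is a condition below $p$ and $q$, and
(a) follows.

For (b) write $P_K/G_J=\{p\in P_K:p\rest J\in G_J\}$ when $J\subseteq K$.
The map $p\mapsto(p\rest J,p\rest K)$ is an isomorphism of
$P_{J\cup K}/G_{J\cap K}$ onto the set of pairs in
$P_J/G_{J\cap K}\times P_K/G_{J\cap K}$ whose coordinates have the same
restriction to $J\cap K$. By the preceding paragraph this set is dense.
Hence $G_J$ and $G_K$ are mutually generic over $V[G_{J\cap K}]$.
\end{proof}

A condition $p$ is \emph{flat of height $\delta$} if $\delta$ is the
greatest length of a sequence in $\dom g^p$ and, for every
$i\in\dom c^p$, $\max c^p(i)=\delta$ and $p\rest m_i$ decides
$\dot z_i\rest\delta$.

Consider a decreasing sequence $(p_\nu:\nu<\mu)$ of flat conditions,
where $\mu<\kappa$ is a limit ordinal and the heights are strictly
increasing with supremum $\delta$. For $i\in\bigcup_\nu\dom c^{p_\nu}$ the
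values decided for initial segments of $\dot z_i$ have a union $s_i$ of
length $\delta$. Let $h$ be any non-empty $2$-valued function, defined on
fewer than $\kappa$ sequences of length $\delta$, such that $h(s_i)=1$
for all these $i$. Define $q$ by
\begin{equation}\tag{4}
g^q=h\cup\bigcup_\nu g^{p_\nu},\qquad
c^q(i)=\{\delta\}\cup\bigcup_\nu c^{p_\nu}(i).
\end{equation}
Then $q\rest m_i$ extends every $p_\nu\rest m_i$ and forces
$\dot z_i\rest\delta=s_i$, so (3) holds. Thus $q$ is a flat lower bound
of height $\delta$.

\begin{lemma}\label{flat}
$P_I$ has the $\kappa^+$-cc. The flat conditions form a
${<}\kappa$-closed suborder, and every condition has flat extensions of
arbitrarily large height.
\end{lemma}

\begin{proof}
By the $\Delta$-system lemma, among any $\kappa^+$ conditions there are
two, $p$ and $q$, such that $g^p=g^q$ and $c^p\cup c^q$ is a function.
Then $(g^p,c^p\cup c^q)$ is a common extension.

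If the heights in a decreasing sequence of fewer than $\kappa$ flat
conditions are eventually constant, its coordinatewise union is a flat
lower bound. Otherwise we apply (4) to a cofinal subsequence.

For the last claim fix a well-ordering of $I$ extending its partial
order, and let $I_\ell$ be the initial segment of type $\ell$. We treat
$p\in P_{I_\ell}$ by induction on $\ell$. The case $\ell=0$ is clear, and
we may assume that $p$ belongs to no earlier $P_{I_{\ell'}}$.

Suppose that $I_\ell=J\cup\{i\}$, where $i$ is the last element. By the
induction hypothesis $P_J$ adds no sequences of length less than
$\kappa$. Choose a decreasing sequence of flat conditions
$p_n\le p\rest J$ in $P_J$, with strictly increasing heights $\delta_n$,
such that $p_{n+1}$ decides $\dot z_i\rest\delta_n$. We take $\delta_0$
above $\sup c^p(i)$ and as large as required. Let $s$ be the union of the
decided values and $\delta=\sup_n\delta_n$. Apply (4) with $h(s)=1$, and
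give the resulting condition the value $c^p(i)\cup\{\delta\}$ at $i$.
This is a flat extension of $p$.

If $\ell$ is a limit, then $\mu=\cf\ell<\kappa$. Let
$(\ell_\nu:\nu\le\mu)$ be increasing and continuous with $\ell_\mu=\ell$.
Choose a decreasing sequence of flat conditions
$q_\nu\in P_{I_{\ell_\nu}}$, with strictly increasing heights starting as
high as required, such that $q_\nu\le p\rest I_{\ell_\nu}$. At successor
steps use Lemma~\ref{proj}(a) and the induction hypothesis, and at limit
steps use (4). Then $q_\mu$ is the desired extension.
\end{proof}

\begin{proposition}\label{codes}
Let $G$ be $P_I$-generic and let $z\in V[G]$ be a point. If $z=z_i$ for
some $i\in I$, then $S(z)$ contains a club. Otherwise
$S^\kappa_\omega\setminus S(z)$ is stationary.
\end{proposition}

\begin{proof}
Any $i$ can be added to the domain of a condition with the value
$\varnothing$. So by Lemma~\ref{flat} the union of the sets $c^p(i)$,
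$p\in G$, is a club contained in $S(z_i)$.

Suppose that $p$ forces $\dot C$ to be a club and $\dot z$ to differ from
every $\dot z_i$. We build a decreasing sequence of flat conditions
$p_n\le p$ of heights $\delta_n$. Extend $p_n$ so as to decide
$\dot z\rest\delta_n$, an element of $\dot C$ above $\delta_n$, and for
each $i\in\dom c^{p_n}$ an ordinal at which $\dot z$ and $\dot z_i$
differ. Let $p_{n+1}$ be a flat extension whose height exceeds all these
ordinals. The values decided for $\dot z$ have a union $s$ of length
$\delta=\sup_n\delta_n$, and $s$ differs from every $s_i$. We may
therefore apply (4) with $h(s)=0$. The resulting condition forces
$\delta\in\dot C\setminus S(\dot z)$.
\end{proof}

To choose points coherently we attach choice functions to templates. A
\emph{state} $t$ is a template on a set $I_t$ of size less than $\theta$,
together with a name $\dot D^t$ for a choice function on the family of
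all non-empty sets of points. We write $P_t$ and $G_t$ for $P_{I_t}$ and
$G_{I_t}$. The states form a set.

We call $t$ a \emph{substate} of $u$ if the template of $t$ is the
restriction of that of $u$ to a closed set, and $P_u$ forces
$D^t\subseteq D^u$. We write $t\le u$ if there is a \emph{filtration}
from $t$ to $u$. This is a sequence $(u_\nu:\nu\le\ell)$ of states, each
a substate of the later ones, such that $u_0=t$, $u_\ell=u$, each
successor step adds one element to the index set, and at limit steps the
index set is the union of the earlier ones. Filtrations can be
concatenated, so $\le$ is transitive.

\begin{lemma}\label{amalg}
If $t\le u$, $t\le u'$ and $I_u\cap I_{u'}=I_t$, then there is a state
$v$ with $I_v=I_u\cup I_{u'}$, $u\le v$ and $u'\le v$.
\end{lemma}

\begin{proof}
The union of the two templates is a template. Let $(u_\nu:\nu\le\ell)$
and $(u'_\mu:\mu\le\ell')$ be filtrations from $t$ to $u$ and to $u'$,
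and put $J_{\nu\mu}=I_{u_\nu}\cup I_{u'_\mu}$. By recursion on
$(\nu,\mu)$ in the coordinatewise order we define $P_{J_{\nu\mu}}$-names
for choice functions $D_{\nu\mu}$, each extending those with smaller
indices. Let $D_{\nu0}=D^{u_\nu}$ and $D_{0\mu}=D^{u'_\mu}$.

Suppose that $\nu,\mu>0$. A set that lies in the domains of two
functions with smaller indices belongs, by Lemma~\ref{proj}(b), to the
model at the coordinatewise minimum of these indices. Both functions
extend the function at that minimum, so they agree on the set. The
sequence of earlier names lies in $V$. Hence the union of the earlier
functions is a partial choice function in $V[G_{J_{\nu\mu}}]$, and we let
$D_{\nu\mu}$ be any total one extending it.

Let $v$ carry $D_{\ell\ell'}$. The states with indices $(\ell,\mu)$ form
a filtration from $u$ to $v$, and those with indices $(\nu,\ell')$ form
one from $u'$ to $v$.
\end{proof}

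We call such a state $v$ an \emph{amalgam} of $u$ and $u'$ over $t$.

\section{Using potential branches}\label{ranks}

A \emph{reservation} for a state $t$ is a $P_t$-name $\dot\Phi$ for a
partial function from points to ordinals. It is then a reservation for
every $u\ge t$. For the moment fix $\dot\Phi$, and consider only states
for which it is a reservation.

By recursion on $\alpha$ we define the \emph{$\alpha$-allowed} states
and, in $V[G_t]$ for each $\alpha$-allowed $t$, sets of points
$U^t_\alpha$, $N^t_\alpha$ and $R^t_\alpha$. The members of $R^t_\alpha$
are the points whose coding is forbidden from level $\alpha+1$ on.
\begin{itemize}
\item[(5)] Every state is $0$-allowed. A state $t$ is
$(\beta+1)$-allowed if it is $\beta$-allowed and $P_t$ forces
$z_i\notin R^t_\beta$ for all $i\in I_t$. For limit $\alpha$, it is
$\alpha$-allowed if it is $\beta$-allowed for all $\beta<\alpha$.
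\item[(6)] $a\in U^t_\alpha$ if, for every $\alpha$-allowed $u\ge t$, the
quotient $P_u/G_t$ forces that $T(a)$ has no branch. We put
$Y^t_\alpha(x)=\{y:(x,y)\in U^t_\alpha\}$.
\item[(7)] $x\in N^t_\alpha$ if, for every $\alpha$-allowed $u\ge t$, the
quotient $P_u/G_t$ forces $Y^u_\alpha(x)\subseteq V[G_t]$.
\end{itemize}
We say that $x$ is \emph{settled at $\alpha$} in $t$ if $\alpha$ is the
least ordinal such that $x\in N^t_\alpha$ and
$Y^t_\alpha(x)\neq\varnothing$. The point $D^t(Y^t_\alpha(x))$ is then
the \emph{choice} for $x$. The set $R^t_\alpha$ consists of the following
points:
\begin{itemize}
\item[(8)] $0\cat(a,b)$, where $a\in U^t_\alpha$ and $b\notin U^t_\beta$
for all $\beta<\alpha$,
\item[(9)] $1\cat(a,b)$, where $a\in U^t_\alpha$ and
$b\notin U^t_\alpha$,
\item[(10)] $2\cat(x,y)$, where $x$ is settled at $\alpha$ and $y$ is the
choice for $x$,
\item[(11)] every $z$ with $\Phi(z)=\alpha$.
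\end{itemize}

The sets $U^t_\alpha$ increase with $\alpha$. Taking $u=t$ in (6) shows
that they are contained in $U$ as computed in $V[G_t]$. A permutation of
$\theta$ that fixes $I_t$ pointwise fixes $t$ and $\dot\Phi$ and
preserves all these definitions. So, given $u\ge t$, a state $u'\ge t$
that witnesses a failure of (6) or (7) can always be taken to satisfy
$I_u\cap I_{u'}=I_t$.

\begin{lemma}\label{abs}
Suppose that $t\le u$ and that $u$ is $\alpha$-allowed. Then $t$ is
$\alpha$-allowed, and the following hold in $V[G_u]$.
\begin{itemize}
\item[(a)] $U^u_\alpha\cap V[G_t]=U^t_\alpha$.
\item[(b)] $N^u_\alpha\cap V[G_t]=N^t_\alpha$, and
$Y^u_\alpha(x)=Y^t_\alpha(x)$ for $x\in N^t_\alpha$.
\item[(c)] A point $x\in V[G_t]$ is settled at $\alpha$ in $u$ if and
only if it is settled at $\alpha$ in $t$, and then the choices agree.
\item[(d)] $R^u_\alpha\cap V[G_t]=R^t_\alpha$.
\end{itemize}
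\end{lemma}

\begin{proof}
We use induction on $\alpha$, for all pairs of states at once. For
$\beta<\alpha$ the state $t$ is $\beta$-allowed and
$R^t_\beta\subseteq R^u_\beta$. It follows that $t$ is $\alpha$-allowed.

Next we check that an amalgam $v$ over $t$ of two $\alpha$-allowed states
$u$ and $u'$ is $\alpha$-allowed. Suppose that $v$ is $\beta$-allowed,
where $\beta<\alpha$. By the induction hypothesis $R^v_\beta$ meets
$V[G_u]$ in $R^u_\beta$ and $V[G_{u'}]$ in $R^{u'}_\beta$. Every
coordinate of $v$ belongs to $u$ or to $u'$, so no $z_i$ is in
$R^v_\beta$. Thus $v$ is $(\beta+1)$-allowed, and the claim follows by
induction on $\beta$.

(a) Every $\alpha$-allowed extension of $u$ is one of $t$, so
$U^t_\alpha\subseteq U^u_\alpha$. Suppose that
$a\in V[G_t]\setminus U^t_\alpha$. There are an $\alpha$-allowed
$u'\ge t$ with $I_u\cap I_{u'}=I_t$ and a condition $q\in P_{u'}/G_t$
forcing that $T(a)$ has a branch. Let $v$ be an amalgam. Then
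$q\in P_v/G_u$, and $q$ forces a branch in this quotient too. Since $v$
is $\alpha$-allowed, $a\notin U^u_\alpha$.

(b) If $x\in N^t_\alpha$, then $Y^v_\alpha(x)\subseteq V[G_t]$ is forced
for every $\alpha$-allowed $v\ge u$. So $x\in N^u_\alpha$, and
$Y^u_\alpha(x)=Y^t_\alpha(x)$ by (a). If $x\in V[G_t]\setminus
N^t_\alpha$, take $u'$ and $q$ as before, with $q$ now forcing that there
is some $y\in Y^{u'}_\alpha(x)\setminus V[G_t]$. In an extension by the
amalgam $v$ below $q$, we have $y\in Y^v_\alpha(x)$ by (a) for the pair
$u'\le v$, and $y\notin V[G_u]$ by Lemma~\ref{proj}(b). Hence
$x\notin N^u_\alpha$.

Clause (c) follows from (b) at the levels up to $\alpha$ and from
$D^t\subseteq D^u$. Clause (d) follows from (c) and from (a) at the
levels up to $\alpha$.
\end{proof}

A state is \emph{allowed} if it is $\alpha$-allowed for all $\alpha$. As
the states form a set, there is an ordinal $\sigma=\sigma(\dot\Phi)$,
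greater than all possible values of $\dot\Phi$, such that every
$\sigma$-allowed state is allowed. For allowed $t$ the sets
$U^t_\alpha$, $N^t_\alpha$ and $Y^t_\alpha(x)$ are constant for
$\alpha\ge\sigma$. We denote their final values by $U^t$, $N^t$ and
$Y^t(x)$, and put $R^t=\bigcup_\alpha R^t_\alpha$. No point is settled
above $\sigma$.

Clause (10) is the first attempt at uniformization. If it fails for a
point $x$ with $Y^t(x)\neq\varnothing$, then $x\notin N^t$, so some
allowed extension contains a new candidate for $x$. We shall protect that
candidate by enlarging the reservation. The next lemma shows that this
does not disturb the points that were already present.

Let $t\le u$, and let $\dot\Phi$ and $\dot\Psi$ be reservations for $t$
and $u$ respectively. We say that $(u,\dot\Psi)$ is a \emph{fresh
extension} of $(t,\dot\Phi)$ if $P_u$ forces that $\Phi\subseteq\Psi$ and
that every $z\in\dom\Psi\setminus\dom\Phi$ satisfies $z\notin V[G_t]$ and
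$\Psi(z)>\sigma(\dot\Phi)$.

\begin{lemma}\label{fresh}
Let $(u,\dot\Psi)$ be a fresh extension of $(t,\dot\Phi)$. Suppose that
$t$ is allowed for $\dot\Phi$ and $u$ is $\alpha$-allowed for $\dot\Psi$.
Compute the sets for $t$ from $\dot\Phi$ and those for $u$ from
$\dot\Psi$. Then the following hold in $V[G_u]$.
\begin{itemize}
\item[(a)] $U^u_\alpha\cap V[G_t]=U^t_\alpha$.
\item[(b)] If $x\in V[G_t]$ and $Y^t(x)\neq\varnothing$, then $x$ is
settled at $\alpha$ in $u$ if and only if it is settled at $\alpha$ in
$t$, and then the choices agree.
\item[(c)] $R^u_\alpha\cap V[G_t]=R^t_\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma=\sigma(\dot\Phi)$. The functions $\Phi$ and $\Psi$ have the
same points of each value $\beta\le\sigma$, and the definitions at a
state refer only to that state and its extensions. So for states
extending $u$ the two hierarchies coincide at all levels up to $\sigma$.
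For $\alpha\le\sigma$ the lemma is therefore a case of Lemma~\ref{abs}.
For $\alpha>\sigma$ we use induction, for all $t$ and $u$ at once.

Let $u'\ge t$ be allowed for $\dot\Phi$, with $I_u\cap I_{u'}=I_t$, and
let $v$ be an amalgam. We use $\dot\Phi$ for $u'$ and $\dot\Psi$ for $v$.
The points of $\dom\Psi\setminus\dom\Phi$ lie in
$V[G_u]\setminus V[G_t]$, and hence outside $V[G_{u'}]$ by
Lemma~\ref{proj}(b). So $(v,\dot\Psi)$ is a fresh extension of
$(u',\dot\Phi)$. Suppose that $v$ is $\beta$-allowed, where
$\beta<\alpha$. Then $R^v_\beta$ meets $V[G_u]$ in $R^u_\beta$ by
Lemma~\ref{abs}, and it meets $V[G_{u'}]$ in $R^{u'}_\beta$ by the
induction hypothesis. Thus $v$ is $(\beta+1)$-allowed. It follows that
$v$ is $\alpha$-allowed.

(a) We have $U^t_\alpha=U^t_\sigma\subseteq U^u_\sigma\subseteq
U^u_\alpha$. If $a\in V[G_t]\setminus U^t_\alpha$, choose $u'$ as above
and a condition in $P_{u'}/G_t$ that forces a branch through $T(a)$. This
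condition belongs to $P_v/G_u$, so $v$ witnesses that
$a\notin U^u_\alpha$.

(b) Since $\alpha>\sigma$, we must show that $x$ is not settled at
$\alpha$ in $u$. If $x\in N^t$, then $x$ is settled in $t$ at a level
$\beta\le\sigma$, and hence it is settled at $\beta$ in $u$. If
$x\notin N^t$, choose $u'$ as above and a condition in $P_{u'}/G_t$
forcing that there is some $y\in Y^{u'}_\sigma(x)\setminus V[G_t]$. In an
extension by $P_v/G_u$ below this condition we have
$y\in Y^v_\sigma(x)\subseteq Y^v_\alpha(x)$ and $y\notin V[G_u]$. Hence
$x\notin N^u_\alpha$.

(c) For the points given by (8) and (9), use (a) at the levels up to
$\alpha$. If a point $2\cat(x,y)\in V[G_t]$ is given by (10) in either
state, then $y\in Y^t(x)$ by (a), so (b) applies. Finally, (11)
contributes no point of $V[G_t]$ at level $\alpha$ in either state.
\end{proof}

\begin{corollary}\label{cover}
Let $\dot\Psi$ be a reservation for $v$. Suppose that for every
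$i\in I_v$ there is a pair $(t,\dot\Phi)$ such that $t$ is allowed for
$\dot\Phi$, $(v,\dot\Psi)$ is a fresh extension of $(t,\dot\Phi)$, and
$\dot z_i$ is a $P_t$-name forced to lie outside $R^t$. Then $v$ is
allowed for $\dot\Psi$.
\end{corollary}

\begin{proof}
If $v$ is $\alpha$-allowed, then no $z_i$ belongs to $R^v_\alpha$, by
Lemma~\ref{fresh}(c). So $v$ is $(\alpha+1)$-allowed.
\end{proof}

\section{Uniformization in a generic extension}\label{final}

We derive Theorem~\ref{main} from the following more explicit statement.

\begin{proposition}\label{model}
There is a template $I$ such that, in every $P_I$-generic extension,
$2^\kappa=\theta$ and there are a set $R\subseteq\N$ and an
ordinal-valued function $\rho$ on $U$ with the following properties,
where $\rho=\infty$ outside $U$.
\begin{itemize}
\item[\rm(12)] If $z\notin R$, then $S(z)$ contains a club. If $z\in R$,
then $S^\kappa_\omega\setminus S(z)$ is stationary.
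\item[\rm(13)] $0\cat(a,b)\in R$ if and only if $a\in U$ and
$\rho(a)\le\rho(b)$.
\item[\rm(14)] $1\cat(a,b)\in R$ if and only if $\rho(a)<\rho(b)$.
\item[\rm(15)] The set $F=\{(x,y):2\cat(x,y)\in R\}$ uniformizes $U$.
\end{itemize}
\end{proposition}

Assume the proposition for the moment. The forcing notion $P_I$ has the
required chain condition and closure by Lemma~\ref{flat}. By (12),
$z\notin R$ if and only if there is a strictly increasing continuous
$w\in\N$ with $g(z\rest w(\xi))=1$ for all $\xi<\kappa$. This is a closed
relation between $z$ and $w$, so $R$ is $\Pi^1_1$. Hence $F$ is
$\Pi^1_1$, and clause (b) of Theorem~\ref{main} follows from
Theorem~\ref{impl}.

By (13) and (14), $\rho$ is a $\Pi^1_1$ norm on $U$. The first part of
the proof of Theorem~\ref{impl} shows that every $\Pi^1_1$ set is a
continuous preimage of $U$, and clause (c) follows. Finally, by (12) and
(13), the continuous map
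\[
a\mapsto\bigl(g((0\cat(a,a))\rest\delta):\delta<\kappa\bigr)
\]
sends $a$ into $\CUB$ exactly when $a\notin U$. This gives clause (d).
It remains to prove Proposition~\ref{model}.

\subsection*{The iteration}

We construct pairs $(t_\xi,\dot\Phi_\xi)$ for $\xi<\theta$ such that
\begin{itemize}
\item[(16)] $t_\xi$ is allowed for $\dot\Phi_\xi$,
\item[(17)] $(t_\xi,\dot\Phi_\xi)$ is a fresh extension of
$(t_\zeta,\dot\Phi_\zeta)$ whenever $\zeta<\xi$,
\item[(18)] it is forced that every point in $\dom\Phi_\xi$ has first
value $2$.
\end{itemize}
The sets computed from this pair carry the superscript $\xi$, and we
write $G_\xi$ for $G_{t_\xi}$.

At stage $\xi$ we consider a triple $(p,\dot x,\dot y)$, where
$p\in P_{t_\xi}$ and $\dot x,\dot y$ are $P_{t_\xi}$-names for points.
Each $P_{t_\xi}$ has size at most $\theta$ and has the $\kappa^+$-cc, so
there are at most $\theta^\kappa=\theta$ such triples. By the usual
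bookkeeping we arrange that every triple belonging to some $P_{t_\zeta}$
is considered at some stage $\xi\ge\zeta$.

Let $t_0$ have the empty template and let $\Phi_0$ be empty. At a limit
stage $\xi$ take the union of the earlier templates, a choice function
extending the earlier ones, and the union of the earlier reservations.
The index set has size less than $\theta$ since $\theta$ is regular.
Concatenation of filtrations gives $t_\zeta\le t_\xi$ for $\zeta<\xi$. So
(17) holds, and (16) follows from Corollary~\ref{cover}.

For the successor step let $(t,\dot\Phi)=(t_\xi,\dot\Phi_\xi)$, and let
$(p,\dot x,\dot y)$ be the current triple. We first define an
intermediate pair $(u,\dot\Psi)$, with $u$ allowed for $\dot\Psi$.

In the first case $p$ forces $(x,y)\notin U^\xi$. By (6) there are an
allowed $u\ge t$ and a condition $q\le p$ in $P_u$ forcing that $T(x,y)$
has a branch. We take this $u$ and put $\dot\Psi=\dot\Phi$.

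In the second case $p$ forces that $(x,y)\in U^\xi$ and that $R^\xi$
contains no point of the form $2\cat(x,y')$. Then $p$ forces that
$Y^\xi(x)$ is non-empty and that $x$ is not settled at any level, so it
forces $x\notin N^\xi$. By (7) there are a state $u\ge t$ allowed for
$\dot\Phi$, a condition $q\le p$ in $P_u$, and a name $\dot y^*$ such
that $q$ forces $y^*\in Y^u(x)\setminus V[G_t]$.

Fix a filtration $(u_\nu:\nu\le\ell)$ from $t$ to $u$. By
Lemma~\ref{abs} every $u_\nu$ is allowed for $\dot\Phi$. Extending $q$,
we may assume that it decides the least $\nu$ with
$y^*\in V[G_{u_\nu}]$, and that $\dot y^*$ is a $P_{u_\nu}$-name. Note
that $\nu>0$. By Lemmas \ref{proj}(a) and \ref{abs}(a), the restriction
of $q$ to $I_{u_\nu}$ forces that $y^*\in Y^{u_\nu}(x)$ and that
$y^*\notin V[G_{u_\mu}]$ for all $\mu<\nu$. We replace $u$ by $u_\nu$ and
$q$ by this restriction. Choose an ordinal $\gamma$ above
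$\sigma(\dot\Phi_\zeta)$ for all $\zeta\le\xi$, and let $\dot\Psi$ name
\[
\Psi=\begin{cases}
\Phi\cup\{(2\cat(x,y^*),\gamma)\}&\text{if }q\in G_u,\\
\Phi&\text{otherwise.}
\end{cases}
\]
When $q\in G_u$ we say that $y^*$ is \emph{reserved for $x$} at stage
$\xi$.

The pair $(u,\dot\Psi)$ is a fresh extension of $(u_\mu,\dot\Phi)$ for
every $\mu<\nu$. Each coordinate $i$ of $u$ either belongs to $u_0$ or is
the one added in passing from some $u_\mu$, $\mu<\nu$, to $u_{\mu+1}$. In
both situations $\dot z_i$ is a $P_{u_\mu}$-name for some $\mu<\nu$.
Since $u$ is allowed for $\dot\Phi$, Lemma~\ref{abs}(d) shows that $z_i$
is forced to lie outside $R^{u_\mu}$. So $u$ is allowed for $\dot\Psi$,
by Corollary~\ref{cover}.

If neither case applies, let $(u,\dot\Psi)=(t,\dot\Phi)$.

To complete the step, add to $u$ one new coordinate $i$ with $m_i=I_u$.
Let $\dot z_i$ name $x$ if $x\notin R^u$, and the constant function with
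value $3$ otherwise, where $R^u$ is computed from $\dot\Psi$. This
constant function is not in $R^u$. Extend the choice function in any way,
call the resulting state $t_{\xi+1}$, and put
$\dot\Phi_{\xi+1}=\dot\Psi$. Corollary~\ref{cover} gives (16), and (17)
and (18) are clear from the construction.

\subsection*{The final model}

Let $I$ be the union of the templates and let $G$ be $P_I$-generic. We
have $P_I=\bigcup_{\xi<\theta}P_{t_\xi}$. By the chain condition, every
nice name for a point is a $P_{t_\xi}$-name for some $\xi$.

Counting names gives $2^\kappa\le\theta$ in $V[G]$. Let $i$ be the last
coordinate added at stage $\xi$. Over $V[G_{m_i}]$ this coordinate forces
with the closed bounded subsets of the unbounded set $S(z_i)$. That
forcing is atomless, so it adds a subset of $\kappa$ outside $V[G_\xi]$.
Thus no $V[G_\xi]$ contains all the points, and $2^\kappa=\theta$ because
$\theta$ remains regular.

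By (16), (17) and Lemma~\ref{fresh}, for $\zeta<\xi$ and all $\alpha$ we
have
\begin{equation}\tag{19}
U^\xi_\alpha\cap V[G_\zeta]=U^\zeta_\alpha,\qquad
R^\xi_\alpha\cap V[G_\zeta]=R^\zeta_\alpha.
\end{equation}
Let $R=\bigcup_{\xi<\theta}R^\xi$. For a point $a$ let $\rho(a)$ be the
least $\alpha$ such that $a\in U^\xi_\alpha$ for some $\xi$, and let
$\rho(a)=\infty$ if there is none. By (19), both $\rho(a)$ and the
membership of $a$ in $R$ can be computed at any stage at which $a$ is
present.

We claim that $\rho(a)<\infty$ if and only if $a\in U$ in $V[G]$. If
$\rho(a)<\infty$, then $T(a)$ has no branch in $V[G_\xi]$ for all large
$\xi$, and so it has none in $V[G]$. For the converse, suppose that a
condition $p$ forces both $(x,y)\in U$ and $\rho(x,y)=\infty$. At the
stage $\xi$ where $(p,\dot x,\dot y)$ is considered, $p$ forces
$(x,y)\notin U^\xi$ in $P_{t_\xi}$. So the first case applies, and some
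$q\le p$ forces a branch through $T(x,y)$. This is a contradiction.
Properties (13) and (14) now follow from (8), (9) and (18).

Next we verify (12). If $z\in R$, then $z\in R^\xi$ for all large $\xi$,
so $z\neq z_i$ for all $i\in I$ by (16). If $z\notin R$, consider a stage
whose triple has a name for $z$ in the place of $\dot x$. The last
coordinate $i$ added at that stage satisfies $z_i=z$. Thus (12) follows
from Proposition~\ref{codes}.

It remains to prove (15). If $(x,y)\in F$, then $y$ is either the choice
for $x$ in some $t_\xi$ or is reserved for $x$ at some stage. A choice
satisfies $\rho(x,y)<\infty$ by definition. A reserved point belongs to
the set $Y^u(x)$ computed from the old reservation $\dot\Phi_\xi$. The
new reservation does not change the levels up to
$\sigma(\dot\Phi_\xi)$, so by Lemma~\ref{abs}(a) we again have
$\rho(x,y)<\infty$. Hence $F\subseteq U$.

Suppose that a condition $p$ forces that $(x,y)\in U$ and that the
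section of $F$ at $x$ is empty. At the stage where $(p,\dot x,\dot y)$ is
considered, the second case applies. So some $q\le p$ forces that a point
$y^*$ is reserved for $x$, and then $(x,y^*)\in F$ by (11). This
contradiction shows that $F$ meets every non-empty section of $U$.

Finally fix $x$. If no point is ever reserved for $x$, then each $R^\xi$
contains at most one point of the form $2\cat(x,y)$, namely the one given
by (10). Since the sets $R^\xi$ increase, the same holds for $R$.
Otherwise let $\zeta$ be the first stage at which a point $y^*$ is
reserved for $x$. Then $Y^\zeta(x)$ is non-empty and $x$ is not settled
in $t_\zeta$. By Lemma~\ref{fresh}(b), $x$ is not settled in any later
$t_\xi$. Moreover $2\cat(x,y^*)\in R^\xi$ for all $\xi>\zeta$, so the
second case never reserves another point for $x$. Hence $y^*$ is the only
point in the section of $F$ at $x$. This proves (15), and with it
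Proposition~\ref{model} and Theorem~\ref{main}.\qed

\end{document}
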